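\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\ka}{\mathcal A}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lcm}{lcm}

\title{Realising double Kodaira fibrations by intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Double Kodaira fibrations can be built by extending a ramified cover of one fibre of a product of curves to the whole product, after an \'etale pullback of the base. For abelian covers Lee, L\"onne and Rollenske computed the monodromy action and the minimal degree of this pullback.

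We give a short proof of their result. The degree is read off from intersection numbers of the branch divisor, without computing any monodromy, and the monodromy formula is an instance of the chain homotopy identity.
\end{abstract}
\subjclass[2020]{57R22; 14J29, 14D05}
\keywords{Kodaira fibration, ramified cover, monodromy, intersection number}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Chern, Hirzebruch and Serre \cite{CHS57}, a surface bundle over a surface has signature zero if its monodromy on cohomology is trivial. The first bundles with non-zero signature are due to Kodaira \cite{Kod67} and Atiyah \cite{Ati69}, and they belong to the following class.

\begin{defin}
A holomorphic submersion from a compact complex surface $S$ onto a curve is a \emph{Kodaira fibration} if its fibres are connected and not all isomorphic. A finite cover $S\to F\times B$ of a product of curves is a \emph{double \'etale Kodaira fibration} if $S\to F$ and $S\to B$ are Kodaira fibrations and the branch divisor is \'etale over both factors.
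\end{defin}

The tautological construction of Catanese and Rollenske \cite{CR09} starts from a divisor $D\subset F\times B$ and a Galois cover of a single fibre, given by a homomorphism $\theta\colon\pi_1(F\setminus D)\to G$. The cover is extended to the product after an \'etale pullback $\tilde B\to B$. The resulting signature is proportional to the degree of the pullback, so one wants to know the least possible degree.

The main result of Lee, L\"onne and Rollenske \cite[Sections 3 and 4]{LLR17} answers this for abelian $G$. In the notation recalled in Section~\ref{sect: notation}, it says that $\alpha\in\pi_1(B)$ acts on $\theta$ by
\begin{equation}\label{eq: monodromy}
\chi(\alpha)_*\theta=\theta+\hat\alpha(\partial\theta),
\end{equation}
that the cover extends precisely when $\theta$ is invariant and an element $o(\theta)\in G$ vanishes, and that the minimal degree is
\begin{equation}\label{eq: degree}
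\lcm\bigl(\ord o(\theta),\,[\pi_1(B):\Stab_\theta]\bigr)=\lcm\bigl(\ord o(\theta),\,|\im\iota|\bigr)
\end{equation}
for an explicit homomorphism $\iota\colon H_1(B)\to H_1(F;G)$. All realisation signatures in \cite{LLR17} are computed from this formula.

The original proof restricts the bundle of punctured curves to a wedge of circles and extends $\theta$ over the resulting semi-direct product. The remaining relation is located with the help of a horizontal curve and a tubular neighbourhood of $D$. Then the monodromy is computed and translated by duality into a description of the stabiliser.

Here these steps are replaced by one exact sequence and one local computation (Section~\ref{sect: tautological}). The cover extends if and only if every closed surface has weighted intersection number zero with $D$. A horizontal curve gives $o(\theta)$, the tori give $\iota$, and there is nothing else to check. This yields the right-hand side of \eqref{eq: degree} with no use of monodromy. In Section~\ref{sect: monodromy} we prove \eqref{eq: monodromy} independently, and with it the statements about the stabiliser. The original proof of \eqref{eq: monodromy} is already short; ours rests on the same isotopy, but needs no choice of generators and no homotopy of paths in $F\times[0,1]$. Section~\ref{sect: example} recovers an example of signature $16$. We do not revisit the case-by-case lists in \cite{LLR17}.

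The ingredients are classical. Testing the existence of a cyclic cover on the K\"unneth components of the branch divisor goes back to Atiyah \cite{Ati69} and Hirzebruch \cite{Hir69}. Bryan, Donagi and Stipsicz \cite{BDS01} used divisibility of the branch class to find a small pullback for a pair of graphs, and \cite{BD02} contains a version with line bundles. These arguments are the closest predecessors of Section~\ref{sect: tautological}. The description of abelian covers by the first homology of a divisor complement is also standard; see \cite[Section 3]{Lib21}, and \cite{Par91} for the algebraic theory. Our contribution is to show that this approach gives the whole result of \cite{LLR17} directly. The proof uses only textbook topology \cite{Bre93, Hat02}.

\section{Notation and formulas}\label{sect: notation}

Let $F$ and $B$ be compact connected Riemann surfaces of genera $f$ and $b$, and let $q\colon X\to F$ and $p\colon X\to B$ be the projections of $X=F\times B$. Let $D\subset X$ be a divisor which is \'etale over $B$, with connected components $D_1,\dots,D_m$. We put $p_i=p|_{D_i}$ and $e_i=\deg(q|_{D_i})$, so $e_i=0$ if $q$ is constant on $D_i$. Regarding $F$ as the fibre over a base point $b_0$, we write
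\[
P=F\cap D,\qquad \hat F=F\setminus P,\qquad \hat X=X\setminus D.
\]
For $x\in P$ let $\gamma_x$ be the oriented boundary of a small disc in $F$ centred at $x$. Throughout, $G$ is an arbitrary abelian group, written additively. Homology has integer coefficients unless others are indicated, and homomorphisms from a fundamental group to $G$ are regarded as defined on $H_1$.

\begin{defin}
A homomorphism $\theta\colon\pi_1(\hat F)\to G$ is \emph{compatible} if there are \emph{weights} $g_1,\dots,g_m\in G$ with $\theta(\gamma_x)=g_i$ for all $x\in P\cap D_i$. The triple $\ka=(X,D,\theta)$ is \emph{realisable} if $\theta$ extends to $\pi_1(\hat X)$.

Let $u\colon\tilde B\to B$ be a connected finite \'etale cover with a base point over $b_0$. The \emph{pullback} of $\ka$ is $u^*\ka=(F\times\tilde B,\,(\id\times u)^{-1}D,\,\theta)$.
\end{defin}

The \emph{virtual Kodaira fibrations} of \cite{LLR17} with abelian group are the compatible triples for which, in addition, $f,b\geq2$, the map $q|_D$ is \'etale, $G$ is finite, $\theta$ is surjective and no weight is zero. We make none of these assumptions unless we say so.

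The two invariants attached in \cite{LLR17} to a compatible $\theta$ are
\[
o(\theta)=\sum_i e_i\,g_i\in G,\qquad
\iota\colon H_1(B)\to H_1(F;G),\quad \iota(\alpha)=\sum_i q_*p_i^!\alpha\otimes g_i.
\]
Here $p_i^!\colon H_1(B)\to H_1(D_i)$ is the transfer, which sends a loop to the sum of its lifts. We also write $\iota$ for the induced homomorphism on $\pi_1(B)$.

\section{Tautological construction by intersection numbers}\label{sect: tautological}

\subsection{Set-up and extension criterion}

In this section $\theta$ is compatible. By excision and the Thom isomorphism for the normal bundle of $D$ we have $H_k(X,\hat X)\cong H_{k-2}(D)$. Thus the sequence
\begin{equation}\label{eq: sequence}
H_2(X)\longrightarrow H_2(X,\hat X)\overset{\partial}{\longrightarrow}H_1(\hat X)\longrightarrow H_1(X)\longrightarrow0
\end{equation}
is exact, and $H_2(X,\hat X)$ is free on the classes $\Delta_i$ of positively oriented normal discs to the $D_i$. The coefficient of $\Delta_i$ in a class $\Sigma$ is the intersection number $\Sigma\cdot D_i$. Since $F$ meets every $D_i$, transversally and positively, $\Delta_i$ is represented by the small disc in $F$ around any $x\in P\cap D_i$. In particular $\partial\Delta_i=\gamma_x$ in $H_1(\hat X)$.

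For $\Sigma$ in $H_2(X,\hat X)$ or in $H_2(X)$ define the \emph{weighted intersection number}
\[
\lambda(\Sigma)=\sum_i(\Sigma\cdot D_i)\,g_i\in G.
\]

\begin{lem}\label{lem: extension}
The triple $\ka$ is realisable if and only if $\lambda$ vanishes on $H_2(X)$.
\end{lem}

\begin{proof}
If $\Theta$ extends $\theta$, then $\lambda=\Theta\circ\partial$, because both sides send $\Delta_i$ to $g_i$. So $\lambda$ vanishes on $H_2(X)$ by \eqref{eq: sequence}.

Conversely, if $\lambda$ vanishes on $H_2(X)$, then by \eqref{eq: sequence} the rule $\Theta(\partial\Sigma)=\lambda(\Sigma)$ defines a homomorphism on $\im\partial$. Choose loops $\beta_1,\dots,\beta_{2f}$ in $\hat F$ which form a basis of $H_1(F)$. As $H_1(X)=H_1(F)\oplus H_1(B)$ is free, \eqref{eq: sequence} gives a splitting
\[
H_1(\hat X)=\im\partial\oplus\IZ\beta_1\oplus\dots\oplus\IZ\beta_{2f}\oplus\IZ^{2b}.
\]
Put $\Theta(\beta_k)=\theta(\beta_k)$ and $\Theta=0$ on the last summand. Then $\Theta$ agrees with $\theta$ on the $\gamma_x$ and the $\beta_k$, which together generate $H_1(\hat F)$.
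\end{proof}

\subsection{The intersection numbers}

The intersection form of $F$ induces a pairing $H_1(F;G)\times H_1(F)\to G$, which we also denote by a dot.

\begin{lem}\label{lem: values}
For $y\in F$, $\beta\in H_1(F)$ and $\alpha\in H_1(B)$ we have
\[
\lambda(F)=0,\qquad \lambda(\{y\}\times B)=o(\theta),\qquad \lambda(\beta\times\alpha)=\iota(\alpha)\cdot\beta.
\]
\end{lem}

\begin{proof}
First, $\lambda(F)=\theta(\sum_x\gamma_x)=0$, because $\sum_x\gamma_x$ bounds in $\hat F$. The second formula holds because $(\{y\}\times B)\cdot D_i=e_i$.

For the third it suffices to show that $(\beta\times\alpha)\cdot D_i=(q_*p_i^!\alpha)\cdot\beta$. Represent $\alpha$ and $\beta$ by smooth loops, with $\beta$ transverse to the closed curves making up $q_*p_i^!\alpha$. Both sides are signed counts of the pairs $(s,t)$ with $(\beta(s),\alpha(t))\in D_i$. Near such a point $D_i$ has an equation $z-\varphi(w)=0$, where $z$ and $w$ are holomorphic coordinates on $F$ and $B$. The sign on the left is that of the Jacobian of $\beta(s)-\varphi(\alpha(t))$, which is
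\[
\det\bigl(\beta',-(\varphi\circ\alpha)'\bigr)=\det\bigl((\varphi\circ\alpha)',\beta'\bigr).
\]
The last determinant is non-zero and gives the sign on the right.
\end{proof}

\subsection{Pullbacks of minimal degree}

\begin{thm}\label{thm: pullback}
Let $\theta$ be compatible and let $u\colon\tilde B\to B$ be a connected finite \'etale cover. Then $u^*\ka$ is realisable if and only if
\begin{equation}\label{eq: criterion}
\iota\circ u_*=0\qquad\text{and}\qquad(\deg u)\,o(\theta)=0.
\end{equation}
If $G$ is finite and $b\geq1$, then such covers exist, and their minimal degree is
\[
N=\lcm\bigl(\ord o(\theta),\,|\im\iota|\bigr).
\]
\end{thm}

\begin{proof}
The triple $u^*\ka$ is compatible, each component over $D_i$ having weight $g_i$. Since $\id\times u$ is locally biholomorphic, the weighted intersection number of $u^*\ka$ is $\lambda\circ(\id\times u)_*$. By the K\"unneth formula, $H_2(F\times\tilde B)$ is generated by $F$, by $\{y\}\times\tilde B$ and by the classes $\beta\times\alpha$ with $\beta\in H_1(F)$ and $\alpha\in H_1(\tilde B)$. By Lemma~\ref{lem: values} the values on these generators are
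\[
0,\qquad(\deg u)\,o(\theta),\qquad\iota(u_*\alpha)\cdot\beta.
\]
The intersection form of $F$ is unimodular, so only the zero element of $H_1(F;G)=H_1(F)\otimes G$ pairs trivially with all $\beta$. Hence Lemma~\ref{lem: extension} gives \eqref{eq: criterion}.

Now let $G$ be finite and $b\geq1$. Condition \eqref{eq: criterion} says that $u_*\pi_1(\tilde B)$ lies in the subgroup $\ker\iota\subset\pi_1(B)$, which has index $|\im\iota|$, and that $\ord o(\theta)$ divides $\deg u$. It therefore forces $N$ to divide $\deg u$. On the other hand, $\ker\iota$ is the fundamental group of a compact curve of positive genus, so it surjects onto $\IZ$ and has a subgroup of index $N/|\im\iota|$. The corresponding cover of $B$ has degree $N$ and satisfies \eqref{eq: criterion}.
\end{proof}

\begin{rem}
Divisors containing a graph need no separate treatment. Suppose that $D_1$ is the graph of an \'etale map $B\to F$ and that $\iota=0$. In the K\"unneth decomposition of $D_1$ the class $\{y\}\times B$ has coefficient $1$, so $\lambda(D_1)=o(\theta)$ by Lemma~\ref{lem: values}. As the $D_i$ are disjoint, we also have $\lambda(D_1)=D_1^2\,g_1=(2-2b)g_1$. Thus $\ka$ is realisable if and only if $(2b-2)g_1=0$, which is the condition for abelian groups in \cite[Section 3.2]{LLR17}.
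\end{rem}

\section{Computation of the monodromy}\label{sect: monodromy}

Let $\alpha\colon[0,1]\to B$ be a smooth loop based at $b_0$. For $x\in P$, lift $\alpha$ to the path in $D$ starting at $x$, and let $\alpha^x$ be the image of this lift under $q$. Define
\[
\hat\alpha\colon H_0(P;G)\to H_1(F,P;G),\qquad \sum_x x\otimes a_x\longmapsto\sum_x\alpha^x\otimes a_x.
\]
A trivialisation of the bundle of pairs $(X,D)\to B$ along $\alpha$ is an isotopy $h_t$ of $F$ with $h_0=\id$ and $h_t(x)=\alpha^x(t)$ for $x\in P$. By definition, the monodromy $\chi(\alpha)$ is the mapping class of $h_1\colon(F,P)\to(F,P)$.

\begin{thm}\label{thm: monodromy}
For every $\alpha\in\pi_1(B)$ and every $\theta\in H_1(F,P;G)$ we have
\[
\chi(\alpha)_*\theta=\theta+\hat\alpha(\partial\theta).
\]
\end{thm}

\begin{proof}
Let $K$ be the prism operator of the homotopy $h_t$ on singular chains \cite[proof of Theorem 2.10]{Hat02}. It sends a point to its trajectory, and for every chain $c$ with coefficients in $G$ it satisfies
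\[
(h_1)_*c=c+K\partial c+\partial Kc.
\]
Let $c$ represent $\theta$. Then $K\partial c$ represents $\hat\alpha(\partial\theta)$, because $Kx=\alpha^x$ for $x\in P$, and the last term is a boundary.
\end{proof}

Poincar\'e--Lefschetz duality identifies $H_1(F,P;G)$ with $\Hom(\pi_1(\hat F),G)$, a relative cycle $c$ corresponding to $\gamma\mapsto\gamma\cdot c$. This identification commutes with orientation-preserving diffeomorphisms of $(F,P)$, and under it $\partial\theta=\sum_x x\otimes\theta(\gamma_x)$. Let $\Stab_\theta\subset\pi_1(B)$ be the stabiliser of $\theta$.

\begin{cor}\label{cor: stabiliser}
If $\theta$ is compatible, then $\chi(\alpha)_*\theta=\theta+\iota(\alpha)$ and $\Stab_\theta=\ker\iota$. Consequently $\ka$ is realisable if and only if $\theta$ is monodromy invariant and $o(\theta)=0$. If $G$ is finite and $b\geq 1$, both sides of \eqref{eq: degree} equal the minimal degree of a realisable pullback.
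\end{cor}

\begin{proof}
We have $\sum_{x\in P\cap D_i}\alpha^x=q_*p_i^!\alpha$, so $\hat\alpha(\partial\theta)$ is the image of $\iota(\alpha)$ under the map $H_1(F;G)\to H_1(F,P;G)$. This map is injective because $H_1(P;G)=0$. Now apply Theorems~\ref{thm: monodromy} and~\ref{thm: pullback}.
\end{proof}

\begin{rem}
In \cite{LLR17} the map $\hat\alpha$ is attached to the homology class of $\alpha$. By Corollary~\ref{cor: stabiliser} this is harmless for compatible $\theta$, the case needed in the applications. For general $\theta$ the formula has to be read with the homotopy class, as above. For instance, let $D$ be the graph of an \'etale Galois cover $F\to B$ with group $S_3$, and let $G=\IZ$. Some commutator in $\pi_1(B)$ acts on $P$ without fixed points. It is null-homologous, but it moves the class of every path joining two different points of $P$.
\end{rem}

\section{Computing a realisation genus: an example}\label{sect: example}

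We illustrate Theorem~\ref{thm: pullback} with the configuration of \cite{Ati69, Hir69}.

\begin{exam}[a free involution]
Remove from a torus two disjoint discs exchanged by a translation of order two, and glue in two copies of a surface of genus $h\geq1$ with one boundary circle. This gives a surface $B$ of genus $b=2h+1$ with a free involution $\tau$, which is holomorphic for any complex structure pulled back from $B/\tau$. We have
\[
H_1(B)=\IZ^2\oplus V\oplus\tau_*V,
\]
where $\tau_*$ is trivial on $\IZ^2$ and $V$ has rank $b-1$.

Take $F=B$, let $D$ be the union of the graphs of $\id$ and $\tau$, and choose $\theta\colon\pi_1(\hat F)\to\IZ/2$ with both weights equal to $1$. Then $o(\theta)=0$, and $\iota=\id+\tau_*$ has rank $b-1$ modulo $2$. So the minimal pullback has degree $2^{b-1}$, and $\tilde B$ has genus $\tilde b=2^{b-1}(b-1)+1$.

The extension of $\theta$ defines a smooth double cover $S\to F\times\tilde B$, branched along the preimage $\tilde D$ of $D$. This divisor consists of two disjoint graphs of \'etale maps, each of self-intersection $2-2\tilde b$. Hirzebruch's signature formula for double covers \cite{Hir69} gives
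\[
\sigma(S)=2\sigma(F\times\tilde B)-\tfrac12\tilde D^2=2^b(b-1).
\]
Both projections of $S$ are submersions with connected fibres. Neither is isotrivial, since otherwise a finite \'etale cover of $S$ would be a product and $\sigma(S)$ would vanish. For $b=3$ we obtain $\tilde b=9$ and a double \'etale Kodaira fibration of signature $16$, as in \cite{BDS01} and \cite[Section 6]{LLR17}.
\end{exam}

\begin{thebibliography}{CHS57}

\bibitem[Ati69]{Ati69}
M.~F. Atiyah.
\newblock The signature of fibre-bundles.
\newblock In {\em Global Analysis (Papers in Honor of K. Kodaira)}, pages 73--84. Univ. Tokyo Press, 1969.

\bibitem[BD02]{BD02}
J.~Bryan and R.~Donagi.
\newblock Surface bundles over surfaces of small genus.
\newblock {\em Geom. Topol.}, 6:59--67, 2002.

\bibitem[BDS01]{BDS01}
J.~Bryan, R.~Donagi, and A.~I. Stipsicz.
\newblock Surface bundles: some interesting examples.
\newblock {\em Turkish J. Math.}, 25(1):61--68, 2001.

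\bibitem[Bre93]{Bre93}
G.~E. Bredon.
\newblock {\em Topology and Geometry}.
\newblock Graduate Texts in Mathematics 139. Springer, 1993.

\bibitem[CHS57]{CHS57}
S.~S. Chern, F.~Hirzebruch, and J.-P. Serre.
\newblock On the index of a fibered manifold.
\newblock {\em Proc. Amer. Math. Soc.}, 8:587--596, 1957.

\bibitem[CR09]{CR09}
F.~Catanese and S.~Rollenske.
\newblock Double Kodaira fibrations.
\newblock {\em J. Reine Angew. Math.}, 628:205--233, 2009.

\bibitem[Hat02]{Hat02}
A.~Hatcher.
\newblock {\em Algebraic Topology}.
\newblock Cambridge University Press, 2002.

\bibitem[Hir69]{Hir69}
F.~Hirzebruch.
\newblock The signature of ramified coverings.
\newblock In {\em Global Analysis (Papers in Honor of K. Kodaira)}, pages 253--265. Univ. Tokyo Press, 1969.

\bibitem[Kod67]{Kod67}
K.~Kodaira.
\newblock A certain type of irregular algebraic surfaces.
\newblock {\em J. Analyse Math.}, 19:207--215, 1967.

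\bibitem[Lib21]{Lib21}
A.~Libgober.
\newblock Complements to ample divisors and singularities.
\newblock arXiv:2108.02812, 2021.

\bibitem[LLR17]{LLR17}
J.~A Lee, M.~L\"onne, and S.~Rollenske.
\newblock Double Kodaira fibrations with small signature.
\newblock arXiv:1711.01792, 2017.

\bibitem[Par91]{Par91}
R.~Pardini.
\newblock Abelian covers of algebraic varieties.
\newblock {\em J. Reine Angew. Math.}, 417:191--213, 1991.

\end{thebibliography}

\end{document}
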